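# Design of arbitrary cluster states and phase distributions in oscillatory media by global feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which patterns global feedback can stabilize in the phase diffusion equation of an oscillatory medium. For any number of clusters, with generic phases and arbitrary populations, we give an explicit coupling function with finitely many harmonics. We prove that the pattern exists and is exponentially stable at finite system size, interface modes included. On an interval this leads to two classifications: i) the limits of stable profiles are exactly the monotone functions with total rise at most $2\pi$, and ii) finitely many order parameters can be prescribed exactly in a stable nonuniform state if and only if their Toeplitz matrix is positive definite. For media of any shape and dimension, we construct coupling functions with an exact Lyapunov functional and use them to maintain any phase distribution within any tolerance.

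## 1. Introduction

A single signal, computed from the state of a whole medium and applied uniformly, can organize that medium in space [1]. Clusters have been produced in this way in the Belousov–Zhabotinsky reaction [2] and in catalytic CO oxidation [3]. It is natural to ask which patterns such a signal can produce, and how it should be chosen.

For oscillators without spatial coupling, much is known. Kiss, Kori, Rusin and Hudson showed how to realize a chosen phase coupling function by feedback [4, 5]. Orosz, Moehlis and Ashwin showed that any partition into clusters can be made stable by a suitable coupling function [6]; see also [7]. Phase distributions of uncoupled oscillators can also be steered by a common input [8, 9].

These results do not carry over to a medium. Diffusion creates interfaces between clusters, and their motion changes the populations. The design theory for this case is due to Kobayashi and Kori [10], who obtained three kinds of pattern:

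- Two antiphase clusters. The population disparity is computed to first order, and the state is lost when the disparity passes a threshold.
- Equally spaced, equally populated clusters. For more than two clusters, stability against interface displacements is not analysed.
- A desynchronized state, whose low order parameters are $O(1/L)$ in a medium of size $L$ with no-flux ends.

Their analysis is one-dimensional and asymptotic in $L$. We know of no later design theory for this equation that goes beyond these patterns.

Here we treat general targets, using the same equation and the same kind of feedback. Theorem 1 realizes $n$ clusters with generic phases and arbitrary populations, which can be met exactly. Theorem 2 identifies profiles that no feedback can stabilize. Together they give the two classifications stated in the abstract. Theorem 3 removes the restriction to one dimension. All results hold for every value of the nonlinear dispersion coefficient.

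Several ingredients are borrowed. Assigning the interaction independently at distinct phase differences is an idea of [6], and placing a potential well at each desired distance is discussed in [11]. The separation of interface modes from the remaining spectrum follows [12, 13]. The instability of folded profiles adapts a known argument for constrained and shadow systems [14, 15]. Trapping a pattern behind an energy barrier is in the spirit of [16].

Section 2 sets up the problem and section 3 contains the results. Section 4 works out the case of two antiphase clusters, and section 5 discusses realization. The longer proofs are in the appendices.

## 2. General control methodology

Consider a Benjamin–Feir stable oscillatory medium driven by $K$ times the spatial average of a function $h$ of the local state. For small $K>0$, phase reduction gives [10, 17]

$$
\partial_t\phi=\omega+\alpha\nabla^2\phi+\beta|\nabla\phi|^2+\frac KS\int\Gamma\big(\phi(x)-\phi(x')\big)\,dx',\qquad \alpha>0, \tag{1}
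$$

where $S$ is the volume. The Fourier coefficients of the $2\pi$-periodic coupling function are $\Gamma_l=z_lh_{-l}$, where $z_l$ are those of the phase response function. Designing the feedback therefore amounts to choosing $\Gamma$.

Let the medium be a fixed bounded connected domain $D$ magnified by a factor $L$, and normalize $dx$ so that $D$ has measure one. Removing $\omega$ and rescaling gives

$$
\partial_t\phi=\epsilon^2\big(\nabla^2\phi+\delta|\nabla\phi|^2\big)+(\Gamma*\mu_\phi)(\phi),\qquad \epsilon^2=\frac{\alpha}{KL^2},\quad \delta=\frac\beta\alpha, \tag{2}
$$

with no-flux boundary conditions. The phase $\phi$ is real valued, $\Gamma$ is smooth, and $\delta\in\mathbb R$ is arbitrary. The phase distribution $\mu_\phi$ is defined by $\int f\,d\mu_\phi=\int_Df(\phi)\,dx$, and $(\Gamma*\mu)(s)=\int\Gamma(s-t)\,d\mu(t)$. The order parameters are $\sigma_l=\int_De^{-il\phi}dx$.

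A *locked state* is a solution $\phi=\Omega t+\psi(x)$. Put $F=\Gamma*\mu_\psi-\Omega$. The linearization about it is $\mathcal A=\mathcal L-\mathcal B$, with

$$
\mathcal Lv=\epsilon^2(\nabla^2v+2\delta\nabla\psi\cdot\nabla v)+F'(\psi)v,\qquad
\mathcal Bv(x)=\int_D\Gamma'\big(\psi(x)-\psi(y)\big)v(y)\,dy .
$$

The operator $\mathcal L$ is self-adjoint for $\langle v,w\rangle=\int e^{2\delta\psi}v^*w\,dx$. Uniform phase shifts give $\mathcal A1=0$.

We call the state *stable* if the spectrum of $\mathcal A$, acting on functions modulo constants, lies in $\mathrm{Re}\,\lambda<0$. By the principle of linearized stability [18, ch. 5], nearby solutions then converge exponentially to a phase-shifted copy of the state.

In one dimension a locked state satisfies $\epsilon^2(\psi''+\delta\psi'^2)+F(\psi)=0$. This has the first integral

$$
\tfrac12\epsilon^2e^{2\delta\psi}\psi'^2=U(\psi),\qquad U'(s)=-e^{2\delta s}F(s). \tag{3}
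$$

Differentiating the profile equation gives $\mathcal L\psi'=0$, although $\psi'$ obeys Dirichlet rather than no-flux conditions.

## 3. Analysis of the phase model

### 3.1. Multi-cluster states: design of the coupling function

Fix $n\ge2$, phases $\theta_1<\dots<\theta_n<\theta_1+2\pi$, and populations $p_i>0$ with $\sum p_i=1$. Let $I_{il}$ be the Kronecker symbol. We seek $\Gamma$ and constants $\gamma,g>0$, with $(1+\gamma)p_i<1$ for all $i$, such that

$$
\Gamma(\theta_i-\theta_l)=0,\qquad \Gamma'(\theta_i-\theta_l)=-1+(1+\gamma)I_{il}, \tag{D1}
$$

$$
\int_{\theta_i}^{\theta_{i+1}}e^{2\delta s}\Gamma(s-\theta_l)\,ds=g\,(I_{il}-I_{i+1,l}+p_{i+1}-p_i), \tag{D2}
$$

$$
U_*(s):=-\int_{\theta_1}^se^{2\delta t}\sum_lp_l\Gamma(t-\theta_l)\,dt>0\qquad(\theta_i<s<\theta_{i+1}). \tag{D3}
$$

Condition (D1) holds the cluster phases in place, and (D3) provides an interface between neighbouring clusters. Condition (D2) controls the interfaces. If the actual populations are $w_l$, the integrated force on the $i$th interface is $g[(w_i-p_i)-(w_{i+1}-p_{i+1})]$. The cluster with the larger surplus is therefore invaded by its neighbour.

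Call the phases *generic* if the sums $\theta_i+\theta_j+\theta_k$, $i\le j\le k$, are distinct modulo $2\pi$. This excludes only finitely many hyperplanes.

**Lemma 1.** *For generic phases there are $\gamma,g>0$ and trigonometric polynomials $\Gamma_q$, of degree at most $2n(n-1)+1$ and affine in $q$, such that $\Gamma_q$ satisfies (D1)–(D3) with populations $q$ for every probability vector $q$ near $p$.*

*Proof.* By genericity, the set $\Delta$ of differences $\theta_i-\theta_l$ modulo $2\pi$ has $2m+1$ points, where $m=n(n-1)/2$. For $\tau\in\Delta$ let

$$
S_\tau(s)=\prod_{\tau'\in\Delta\setminus\{\tau\}}\frac{\sin\frac12(s-\tau')}{\sin\frac12(\tau-\tau')} ,
$$

a trigonometric polynomial of degree $m$. Define

$$
\Pi(s)=\sum_{\tau\in\Delta\setminus\{0\}}S_\tau(s)^4[1-\cos(s-\tau)]-\gamma S_0(s)^4[1-\cos s].
$$

On $\Delta$ we have $\Pi=\Pi'=0$. Also $\Pi''=1$ on $\Delta\setminus\{0\}$ and $\Pi''(0)=-\gamma$.

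Next define $R_q$ by

$$
e^{2\delta s}R_q(s-\theta_l)=I_{il}-1-q_i+q_l+O\big((s-\theta_i)^3\big)\qquad\text{for all }i,l. \tag{4}
$$

The conditions with $i=l$ all say that $R_q$ has a triple zero at $0$. Thus (4) consists of $3(2m+1)$ Hermite conditions. They determine a unique trigonometric polynomial of degree at most $3m+1$, because a nonzero one has at most $6m+2$ zeros counted with multiplicity. Set

$$
\Gamma_q=-(P'+2\delta P),\qquad P=\Pi+gR_q . \tag{5}
$$

Since $e^{2\delta s}\Gamma_q(s-\theta_l)=-\partial_s[e^{2\delta s}P(s-\theta_l)]$, conditions (D1) and (D2) follow directly. Moreover,

$$
U_*(s)=e^{2\delta s}\sum_lq_lP(s-\theta_l)+g\Big(1-\sum_lq_l^2\Big).
$$

Take first $\gamma=g=0$. Then $U_*\ge0$, and $U_*(s)=0$ requires $s-\theta_l\in\Delta$ for every $l$. In particular $s\equiv\theta_1+\theta_i-\theta_k$ for some $i,k$. If $k\notin\{1,i\}$, then $s-\theta_k\equiv\theta_a-\theta_b$ would give $\theta_1+\theta_i+\theta_b\equiv2\theta_k+\theta_a$, contradicting genericity.

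So the only zeros are the $\theta_i$, where $U_*''=e^{2\delta\theta_i}(1-q_i)>0$. The terms proportional to $\gamma$ and $g$ vanish at least to second order at each $\theta_i$. Hence (D3) holds for small $\gamma,g>0$, uniformly for $q$ near $p$. ∎

Two antiphase clusters are not generic. Section 4 gives a family $\Gamma_q$ with the same properties for that case.

### 3.2. Multi-cluster states: existence and stability

Cut the phase axis at the midpoints $(\theta_i+\theta_{i+1})/2$ into $n$ *cells*. The population of cluster $i$ is the mass of the $i$th cell.

**Theorem 1.** *Let the phases be generic, or let $n=2$ and $\theta_2-\theta_1=\pi$. Let the $p_i>0$ be arbitrary with sum one, and let $D=(0,1)$. The following hold for all sufficiently small $\epsilon$.*

*(a) With $\Gamma=\Gamma_p$, equation (2) has a stable increasing locked state $\psi$ such that, for every smooth $f$,*

$$
\int f\,d\mu_\psi=\sum_ip_if(\theta_i)+O(\epsilon).
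$$

*Its spectrum modulo constants lies in $\mathrm{Re}\,\lambda\le-c\epsilon$, with $c>0$ independent of $\epsilon$. The uniform oscillation is unstable.*

*(b) Fix piecewise smooth functions $f_1,\dots,f_n$, smooth near each $\theta_l$, with $f_i(\theta_l)=I_{il}$ and $\sum f_i=1$. For some $q=p+O(\epsilon)$, the coupling $\Gamma_q$ has a state as in (a) that satisfies $\int f_i\,d\mu_\psi=p_i$ exactly. In particular, the populations can be made exactly $p_i$.*

*(c) For a fixed bounded connected cross-section $D'$, smooth or rectangular, these states remain stable as stripe patterns in $(0,1)\times D'$.*

Existence is proved in Appendix A and stability in Appendix B. The uniform oscillation is unstable because it has the eigenvalue $\Gamma'(0)-\pi^2\epsilon^2=\gamma-\pi^2\epsilon^2>0$.

### 3.3. Profiles that no feedback can stabilize

**Theorem 2.** *Let $D=(0,1)$, and let $\Gamma$ and $\epsilon$ be arbitrary. Every locked state satisfies $\max\psi-\min\psi<2\pi$. If $\psi$ is not monotone, then $\mathcal A$ has a positive eigenvalue.*

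*Proof.* Let $\psi$ be nonconstant, with range $[a,b]$. By uniqueness for the profile equation, $\psi$ is even about each critical point, and $\psi''\ne0$ there. Hence $[0,1]$ consists of $k\ge1$ monotone pieces, each the mirror image of the next. In (3), $U>0$ on $(a,b)$ and $U(a)=U(b)=0$. Also $F(a)<0<F(b)$.

Periodicity of $F$ gives $U(s+2\pi)=e^{4\pi\delta}U(s)+U(a+2\pi)$. If $b-a\ge2\pi$, taking $s=b-2\pi$ yields

$$
0=e^{4\pi\delta}U(b-2\pi)+U(a+2\pi).
$$

Both terms are nonnegative, so both vanish and $b=a+2\pi$. Then $F(a)=F(b)$, a contradiction.

Now let $k\ge2$, and let $\mathcal S\subset L^2$ be the space of functions of $\psi$. It is spanned by the no-flux eigenfunctions of $\mathcal L$ on one piece, extended by reflection. Therefore $\mathcal S^\perp$ is invariant under $\mathcal L$. Also $\mathcal B=0$ on $\mathcal S^\perp$, because the kernel of $\mathcal B$ and the weight depend on $y$ only through $\psi(y)$.

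Let $v=\psi'$ on the first two pieces and $v=0$ elsewhere. Then $v\in H^1\cap\mathcal S^\perp$, and the quadratic form of $\mathcal L$ vanishes at $v$. So the top eigenvalue of $\mathcal L$ on $\mathcal S^\perp$ is nonnegative. If it were zero, $v$ would be an eigenfunction, which is impossible since $v'(0)=\psi''(0)\ne0$. The eigenvalue is thus positive, and it is an eigenvalue of $\mathcal A$. ∎

**Corollary 1.** *Fix $\epsilon>0$ and $\delta$. As $\Gamma$ ranges over all trigonometric polynomials, the closure in $L^1(0,1)$ of the set of stable profiles is exactly the set of monotone functions with total rise or fall at most $2\pi$.*

*Proof.* Theorem 2 gives one inclusion. Conversely, a nondecreasing function with rise at most $2\pi$ is a limit of staircases with generic values and rise less than $2\pi$. Theorem 1 approximates each staircase as $\epsilon\to0$.

Replacing $(\epsilon,\Gamma)$ by $(c\epsilon,c^2\Gamma)$ only rescales time, so these profiles are stable at the given $\epsilon$ for a rescaled $\Gamma$. Reflection covers nonincreasing functions. ∎

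### 3.4. Desynchronized states and prescribed order parameters

By Theorem 2, a locked state on an interval leaves an arc of phases empty. Its order parameters therefore cannot all vanish. Any finite number of them can, as a special case of the following.

**Corollary 2.** *Fix $\epsilon>0$, $\delta$ and $M\ge1$. Given $\sigma_1,\dots,\sigma_M\in\mathbb C$, put $\sigma_0=1$, $\sigma_{-l}=\sigma_l^*$ and $T=(\sigma_{j-k})_{j,k=0}^M$. Some trigonometric polynomial $\Gamma$ has a stable nonconstant locked profile on $(0,1)$ with exactly these order parameters if and only if $T$ is positive definite.*

*Proof.* The distribution of a nonconstant continuous profile has infinite support, so its Toeplitz matrix is positive definite.

For the converse we use Carathéodory's theorem: a positive semidefinite Toeplitz matrix is the moment matrix of a finitely supported positive measure on the circle [19]. Apply it to $T$ minus a small multiple of the identity. Then add back that multiple of the uniform measure on $2M+1$ equally spaced points. This represents $T$ by $n\ge2M+1$ atoms with positive weights.

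Let $\mathcal T_M$ be the space of real trigonometric polynomials of degree at most $M$. Evaluation at the atoms is injective on $\mathcal T_M$, so the linear map from weights to moments is onto. We can therefore move the atoms slightly to generic positions and adjust the weights, keeping them positive and keeping $T$.

By the same injectivity, there are smooth $f_i$ with $f_i(\theta_l)=I_{il}$ whose span contains $\mathcal T_M$. Their sum is $1$, because $1\in\mathcal T_M$. Apply Theorem 1(b), and rescale $\Gamma$ as in Corollary 1. ∎

Taking $T$ to be the identity gives a stable state with $\sigma_1=\dots=\sigma_M=0$ exactly, in a finite medium with no-flux ends. The harmonics above $M$ are not prescribed.

### 3.5. Media of arbitrary shape and dimension

In a general domain there is no first integral, and we use a Lyapunov functional instead. For $\delta=0$, it is classical that odd coupling functions give a gradient flow. For general $\delta$, the appropriate condition on an interval $J$ of phases is

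$$
e^{2\delta s}\Gamma(s-t)=-\partial_sV(s,t)\quad(s,t\in J),\qquad V(s,t)=e^{\delta(s+t)}W(s-t),\quad W\text{ even}. \tag{6}
$$

Write $\mathcal V(\mu)=\frac12\iint V\,d\mu\,d\mu$. Distances between measures are Wasserstein-1 distances, which metrize weak convergence on $J$ and on the circle.

**Lemma 2.** *Let $\nu$ be a probability measure on the circle and let $\eta>0$. There are an interval $J=[s_-,s_+]$, a finitely supported probability measure $\mu_*$ in its interior, and smooth functions $W$ and $\Gamma$ satisfying (6), with $\Gamma$ periodic, such that:*

1. *modulo $2\pi$, $\mu_*$ is within $\eta/2$ of $\nu$;*
2. *for probability measures on $J$ near $\mu_*$, $\mathcal V\ge0$, with equality exactly at translates of $\mu_*$;*
3. $(\Gamma*\mu_*)(s_-)>0>(\Gamma*\mu_*)(s_+)$.

The construction is given in Appendix C. It does not depend on the domain or the dimension.

**Theorem 3.** *Let $\nu$, $\eta$ and $\Gamma$ be as in Lemma 2, and let $D\subset\mathbb R^d$ be any smooth bounded connected domain. For all sufficiently small $\epsilon$ there is a nonempty open set $\mathcal U\subset H^1(D)\cap C(\bar D)$ with the following properties.*

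*(a) Solutions starting in $\mathcal U$ remain in $\mathcal U$. Their phase distribution stays within $\eta$ of a rotation of $\nu$ for all time. Modulo constants, they approach the set of locked states.*

*(b) There is $\tau>0$, depending on $D$ and $\epsilon$, such that a nonempty open subset of $\mathcal U$ remains invariant when any smooth forcing $\xi(x,t)$ with $|\xi|\le\tau$ is added to (2). In particular, the distribution is still maintained if $\Gamma$ is replaced by a trigonometric polynomial within $\tau$ of it.*

*Proof.* For $\delta\ne0$, the substitution $u=e^{\delta\phi}$ turns (2) into $u_t=\epsilon^2\nabla^2u+\delta u\,(\Gamma*\mu_\phi)(\phi)$. For $\delta=0$, take $u=\phi$. In either case solutions are global and are smooth for $t>0$.

*The Lyapunov functional.* Let $H(s)=\int_0^se^{2\delta t}dt$. At each time, add a constant to $\phi$ so that $\int H(\phi)\,dx=\int H\,d\mu_*$. Call such $\phi$ *normalized*. Then $N=\int e^{2\delta\phi}dx$ is constant.

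Write $\overline f=N^{-1}\int e^{2\delta\phi}f\,dx$, and let $G$ be the right-hand side of (2). The normalized solution obeys $\phi_t=G-\overline G$. Define

$$
E[\phi]=\frac{\epsilon^2}2\int e^{2\delta\phi}|\nabla\phi|^2dx+\mathcal V(\mu_\phi).
$$

While $\phi$ takes values in $J$, condition (6) and the symmetry of $V$ give $DE[\phi]v=-\int e^{2\delta\phi}Gv\,dx$. Also $E[\phi+c]=e^{2\delta c}E[\phi]$. Consequently

$$
\overline G=-\frac{2\delta E}N,\qquad \frac{dE}{dt}=-N\Theta^2,\qquad \Theta^2:=\overline{(G-\overline G)^2}. \tag{7}
$$

*The trapping region.* Choose $\rho\in(0,\eta/2)$ and $b_0>0$ such that, on the closed ball of radius $\rho$ about $\mu_*$, property 2 of Lemma 2 holds and

$$
(\Gamma*\mu)(s_-)\ge2b_0,\qquad(\Gamma*\mu)(s_+)\le-2b_0 .
$$

The normalized measures at distance exactly $\rho$ form a compact set. It contains no translate of $\mu_*$, because $H$ is strictly increasing. Hence $\mathcal V\ge b$ on this set for some $b>0$. Decrease $b$ so that $2|\delta|b/N<b_0$.

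Let $\mathcal U$ consist of the functions whose normalization takes values in the interior of $J$, has distribution at distance less than $\rho$ from $\mu_*$, and has $E<b$.

To see that $\mathcal U$ is nonempty, divide $D$ into slabs whose volumes are the weights of $\mu_*$. Assign the corresponding phases, mollify and normalize. This gives a smooth $\phi_0$ with distribution so close to $\mu_*$ that $\mathcal V(\mu_{\phi_0})<b/2$. For small $\epsilon$, $\phi_0\in\mathcal U$.

Along a solution in $\mathcal U$, $E$ decreases and $0\le\mathcal V\le E<b$. So the distribution cannot reach distance $\rho$.

Suppose $\phi$ first touches $s_+$. At the touching point $\nabla\phi=0$ and $\nabla^2\phi\le0$; on the boundary this follows from the no-flux condition. Thus $\phi_t\le-2b_0+|\overline G|<-b_0$, which is impossible. The same argument applies at $s_-$. Hence $\mathcal U$ is invariant.

The normalized orbit is bounded, so parabolic regularity for $u$ makes it precompact in $C^1(\bar D)$ for $t\ge1$. By (7) and LaSalle's principle, its limit points satisfy $G=\overline G$. They are locked states, which proves (a).

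*Robustness.* Let $\mathcal C$ be the set of normalized locked states with values in $J$ and $0\le E\le b$. It is compact in $C^{2,1/2}(\bar D)$ by (7) and elliptic regularity.

The map $\phi\mapsto G-\overline G$ is smooth and Fredholm. By Lyapunov–Schmidt reduction, $\mathcal C$ is therefore covered by finitely many smooth finite-dimensional manifolds of normalized functions. Points of $\mathcal C$ are critical points of $E$ on these manifolds, so $E(\mathcal C)$ has measure zero by Sard's theorem. Choose $b'\in(E[\phi_0],b)$ outside $E(\mathcal C)$.

We claim that $\Theta\ge\tau_0$, for some $\tau_0>0$, on smooth normalized no-flux functions with values in $J$ and $E=b'$. Otherwise there is a sequence with $\Theta\to0$. Along it $\nabla^2u$ is bounded in $L^2$, so $u$ is bounded in $H^2$. A subsequence converges in $H^1$ to a locked state with $E=b'$, a contradiction.

With forcing, $\phi_t=G-\overline G+\xi-\overline\xi$, and so $dE/dt\le-N\Theta(\Theta-\tau)$. If $\tau<\min(\tau_0,b_0/2)$, the level $E=b'$ cannot be reached from below, and the ends of $J$ still cannot be touched. Hence $\mathcal U\cap\{E<b'\}$ is invariant.

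Finally, replacing $\Gamma$ by $\tilde\Gamma$ adds a forcing bounded by $\|\tilde\Gamma-\Gamma\|_\infty$. ∎

## 4. Example: two antiphase clusters with any ratio

Let $\theta_1=0$ and $\theta_2=\pi$, and choose $\gamma>0$ with $(1+\gamma)\max p_i<1$. Set

$$
\Pi(s)=\tfrac14\sin^2s\,\big[1-\gamma-(1+\gamma)\cos s\big],
$$

$$
\Gamma_q(s)=-\Pi'(s)-2\delta\Pi(s)+g\left[(q_2-q_1)\frac{\sin^2s}{M_2}+\frac{\sin^3s}{M_3}\right]. \tag{8}
$$

Here $M_k=\int_0^\pi e^{2\delta s}\sin^ks\,ds$, that is,

$$
M_2=\frac{e^{2\pi\delta}-1}{4\delta(1+\delta^2)},\qquad M_3=\frac{6(e^{2\pi\delta}+1)}{(1+4\delta^2)(9+4\delta^2)},
$$

with $M_2=\pi/2$ at $\delta=0$.

Since $\Pi''(0)=-\gamma$ and $\Pi''(\pi)=1$, condition (D1) holds. The terms in $\Pi$ contribute nothing to the integrals in (D2). These integrals therefore equal $g(q_2-q_1\pm1)$, as required. Finally,

$$
U_*(s)=\tfrac14e^{2\delta s}\sin^2s\,\big[1-\gamma-(1+\gamma)(q_1-q_2)\cos s\big]+O(g\sin^3s).
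$$

The bracket is positive because $(1+\gamma)\max q_i<1$, so (D3) holds for small $g$.

Thus three harmonics stabilize every population ratio, for every $\delta$. The disparity enters (8) linearly, and no expansion in it has been made.

## 5. Discussion: experimental realization

The coupling functions (5) and (8) depend on the medium only through $\delta$. The feedback follows from $h_{-l}=\Gamma_l/z_l$, which requires $z_l\ne0$ for the harmonics used. The constant term can be dropped, since it only shifts $\Omega$. The quantities to be measured are therefore the same as in [10]. For a fixed design and fixed $\epsilon$, the gain $K=\alpha/(\epsilon L)^2$ is small in a large medium, as phase reduction requires.

The results have the following limits.

- They are theorems about the phase equation (1). Its derivation from a reaction–diffusion system is taken from the literature, and we report no simulations or experiments.
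- The general design uses $O(n^2)$ harmonics, compared with $n$ for the symmetric states of [10]. The thresholds on $\epsilon$ are not explicit.
- Stability is local, and other attractors may coexist with the designed state.
- Apart from the antiphase pair, nongeneric cluster phases are obtained to arbitrary accuracy rather than exactly.
- Theorem 3 controls the phase distribution but not its arrangement in space. Convergence to locked states is asserted only for the unperturbed coupling function.

## 6. Concluding remarks

On an interval, monotonicity and a total rise of at most $2\pi$ are, up to approximation, the only restrictions on a stable locked pattern under global feedback. Cluster populations, or finitely many admissible order parameters, can be imposed exactly. In a large medium of any shape and dimension, every phase distribution can be maintained to any accuracy.

Two questions remain open. One is the least number of harmonics needed for $n$ unequal clusters. The other is which smooth monotone profiles can be realized exactly.

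## Appendix A. Existence of the cluster states

We use only (D1)–(D3) for the family $\Gamma_q$. Fix a small $\eta_0<\frac12\min p_i$, and let $q$ range over probability vectors with $|q-p|\le\eta_0$ in the maximum norm. Let $\mathcal T$ be a finite-dimensional space, consisting of all real trigonometric polynomials up to some degree, that contains every $\Gamma_q$.

### A.1. An auxiliary potential

Given small $r\in\mathcal T$ and $u\in\mathbb R^n$, define

$$
F(s)=\sum_lw_l\Gamma_q(s-\vartheta_l)+r(s)-\Omega,\qquad U(s)=u_1-\int_{\theta_1}^se^{2\delta t}F(t)\,dt .
$$

We seek $(\vartheta,w,\Omega)$, with $\vartheta_1=\theta_1$ and $\sum w_l=1$, such that

$$
F(\vartheta_i)=0\quad(1\le i\le n),\qquad U(\vartheta_i)=u_i\quad(2\le i\le n). \tag{A.1}
$$

These are $2n-1$ equations in $2n-1$ unknowns. At $r=u=0$ they are solved by $(\theta,q,0)$.

The Jacobian there is invertible. Indeed, by (D1), a null vector satisfies

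$$
-\dot\vartheta_i+\sum_lq_l\dot\vartheta_l-\dot\Omega=0 .
$$

Averaging with weights $q_i$ gives $\dot\Omega=0$, and then $\dot\vartheta=0$ because $\dot\vartheta_1=0$. Condition (D2) now gives $g(\dot w_i-\dot w_{i+1})=0$, so $\dot w=0$.

By the implicit function theorem, (A.1) has a solution that is smooth in $(q,r,u)$, with

$$
(\vartheta,w,\Omega)=(\theta,q,0)+O(|r|+|u|). \tag{A.2}
$$

### A.2. The profile

Put $\kappa_i=[1-(1+\gamma)q_i]^{1/2}$. Take $|r|\le\epsilon^{1/2}$ and $m\in\mathbb R^n$ with $|m-p|\le2\eta_0$, and set

$$
u_i=e^{-\kappa_im_i/\epsilon}\quad(1<i<n),\qquad u_i=-e^{-2\kappa_im_i/\epsilon}\quad(i=1,n).
$$

By (D1) and (A.2), $-F'(\vartheta_i)=\kappa_i^2+O(\epsilon^{1/2})$. So $U$ has nondegenerate minima at the $\vartheta_i$. By (D3), it is positive between a simple zero just above $\vartheta_1$ and a simple zero just below $\vartheta_n$. Between these zeros define

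$$
d\nu=\frac{\epsilon\,e^{\delta s}\,ds}{\sqrt{2U(s)}} .
$$

This finite measure has a density that depends continuously in $L^1$ on $(r,m,q)$. The inverse $\psi$ of its cumulative distribution function solves (3), with $\psi'=0$ at both ends of an interval whose length is the mass of $\nu$.

Near $\vartheta_i$, use the coordinate $y$ in which $U=u_i+y^2/2$. Then

$$
d\nu=\epsilon\Big(|F'(\vartheta_i)|^{-1/2}+O(y)\Big)\frac{dy}{\sqrt{2u_i+y^2}} . \tag{A.3}
$$

The integral of the last factor is $\log(1/u_i)+O(1)$ for an interior cluster and $\frac12\log(1/|u_i|)+O(1)$ for an end cluster. After multiplication by $|y|$, the integral is bounded. Away from the $\vartheta_i$, the mass is $O(\epsilon)$.

Let $\nu_i$ be the mass of the $i$th cell. We have shown that, uniformly in the parameters,

$$
\nu_i=m_i+O(\epsilon^{1/2}),\qquad \int_{\text{cell }i}|s-\vartheta_i|\,d\nu=O(\epsilon). \tag{A.4}
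$$

### A.3. Self-consistency

Define a continuous map of $(r,m,q)$ by

$$
r^{\rm new}=\Gamma_q*\nu-\sum_l\nu_l\Gamma_q(\cdot-\vartheta_l),\qquad m_i^{\rm new}=m_i+w_i-\nu_i .
$$

For part (a), set $q^{\rm new}=p$. For part (b), set

$$
q_i^{\rm new}=q_i+p_i-\int f_i\,d\nu+\nu_i-w_i .
$$

In both cases $\sum q_i^{\rm new}=1$. By (A.2) and (A.4),

$$
r^{\rm new}=O(\epsilon),\qquad m^{\rm new}=q+O(\epsilon^{1/2}),\qquad q^{\rm new}=p+O(\epsilon^{1/2}).
$$

For small $\epsilon$, the map therefore sends the compact convex parameter set into itself. Brouwer's theorem gives a fixed point.

At the fixed point $\nu_i=w_i$, so $\nu$ has mass one and $F=\Gamma_q*\nu-\Omega$. Thus $\Omega t+\psi$ solves (2) on $(0,1)$, with $\mu_\psi=\nu$. Since $r=O(\epsilon)$, the error in (A.2) is $O(\epsilon)$. In part (b), the fixed point also satisfies $\int f_i\,d\nu=p_i$, whence $q=p+O(\epsilon)$. This proves the existence statements.

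### A.4. Localization of the interfaces

Define $x_j$ by $\psi(x_j)=(\theta_j+\theta_{j+1})/2$. Then $x_j=p_1+\dots+p_j+O(\epsilon)$.

In (A.3), substitute $y=\sqrt{2u_i}\sinh z$ for an interior cluster, or $|y|=\sqrt{2|u_i|}\cosh z$ for an end cluster. This gives $|dz/dx|\ge c/\epsilon$. Together with (3) and the profile equation, it follows that when $\psi(x)$ lies in cell $i$,

$$
|\psi-\vartheta_i|+\epsilon|\psi'|+\epsilon^2|\psi''|\le C\exp\Big(-\frac c\epsilon\min_j|x-x_j|\Big). \tag{A.5}
$$

By continuous dependence in (3), $\psi(x_j+\epsilon y)$ converges in $C^2_{\rm loc}$ to an increasing front $\Psi_j(y)$ from $\theta_j$ to $\theta_{j+1}$. This front solves $\frac12e^{2\delta\Psi}\Psi'^2=U_*(\Psi)$.

## Appendix B. Stability of the cluster states

Below, $c$ and $C$ are positive constants independent of $\epsilon$. Choose fixed smooth cutoffs $\chi_j$, $1\le j<n$, with disjoint supports in $(0,1)$ and with $\chi_j=1$ near $p_1+\dots+p_j$. The interface modes are $\zeta_j=\chi_j\psi'$.

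Decompose $v=v_\parallel+v_\perp$, where $v_\parallel=\sum a_j\zeta_j$ and $v_\perp$ is orthogonal to every $\zeta_j$. From (A.5) and $\mathcal L\psi'=0$,

$$
\|v_\parallel\|^2\asymp\frac{|a|^2}\epsilon,\qquad \|v_\parallel\|_{L^1}\le C|a|,\qquad \|\mathcal Lv_\parallel\|\le Ce^{-c/\epsilon}|a| . \tag{B.1}
$$

### B.1. The local operator

We claim that

$$
\langle v_\perp,\mathcal Lv_\perp\rangle\le-c\|v_\perp\|^2 . \tag{B.2}
$$

Otherwise there is a sequence $\epsilon\to0$, with unit vectors $v=v_\perp$, along which the upper limit of $-\langle v,\mathcal Lv\rangle$ is at most zero.

The functions $\epsilon^{1/2}v(x_j+\epsilon y)$ are then bounded in $H^1$. Along a subsequence they converge to functions $V_j\in H^1(\mathbb R)$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By (A.5), $V_j$ is orthogonal to $\Psi_j'$ with weight $e^{2\delta\Psi_j}$.

Let $F_*=\sum p_l\Gamma_p(\cdot-\theta_l)$. The limiting quadratic form is

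$$
Q_j(V)=\int e^{2\delta\Psi_j}\big(|V'|^2-F_*'(\Psi_j)|V|^2\big)\,dy .
$$

Its essential spectrum is bounded away from zero, because $-F_*'(\theta_i)=1-(1+\gamma)p_i>0$. It has the positive null function $\Psi_j'$, so zero is its lowest eigenvalue and is simple. Hence $Q_j(V_j)\ge c\|V_j\|^2$.

For large $Y$, we have $-F'(\psi)\ge c$ outside the windows $|x-x_j|\le Y\epsilon$. Use lower semicontinuity inside the windows, and then let $Y\to\infty$. This gives

$$
\liminf\big(-\langle v,\mathcal Lv\rangle\big)\ge\sum_jQ_j(V_j)+c\Big(1-\sum_j\|V_j\|^2\Big)\ge c,
$$

a contradiction.

### B.2. The feedback operator

Changing variables from $y$ to $\psi(y)$ gives, uniformly in $x$,

$$
\mathcal B\zeta_j=\Gamma(\psi-\vartheta_j)-\Gamma(\psi-\vartheta_{j+1})+O(e^{-c/\epsilon}).
$$

By (D1), this tends to zero in $L^2$. By (D2),

$$
\langle\zeta_i,\mathcal B\zeta_j\rangle\to\int_{\theta_i}^{\theta_{i+1}}e^{2\delta s}\big[\Gamma_p(s-\theta_j)-\Gamma_p(s-\theta_{j+1})\big]ds=g\,(2I_{ij}-I_{i+1,j}-I_{i,j+1}).
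$$

The limit is $g$ times the discrete Dirichlet Laplacian, which is positive definite. Therefore

$$
\|\mathcal Bv_\parallel\|=o(1)|a|,\qquad \mathrm{Re}\langle v_\parallel,\mathcal Bv_\parallel\rangle\ge c|a|^2 . \tag{B.3}
$$

To remove the phase-shift mode, define

$$
\tilde{\mathcal B}v=\mathcal Bv+\int_0^1v_\perp\,dx,\qquad \tilde{\mathcal A}=\mathcal L-\tilde{\mathcal B}.
$$

The operators $\tilde{\mathcal A}$ and $\mathcal A$ both preserve the constants and agree modulo constants. They have compact resolvents, so it suffices to bound the eigenvalues of $\tilde{\mathcal A}$.

On $v_\parallel$ we have $\tilde{\mathcal B}=\mathcal B$. On $v_\perp$, the operator $\tilde{\mathcal B}$ acts with the bounded kernel $\Gamma'(\psi(x)-\psi(y))+1$. Let $X_i$ be the limiting interval occupied by cluster $i$. By (D1), this kernel times $e^{2\delta\psi(x)}$ converges in $L^2((0,1)^2)$ to

$$
(1+\gamma)\sum_ie^{2\delta\theta_i}\mathbf 1_{X_i}(x)\mathbf 1_{X_i}(y),
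$$

which is positive semidefinite. With (B.1), this gives

$$
\mathrm{Re}\langle v_\perp,\tilde{\mathcal B}v_\perp\rangle\ge-o(1)\|v_\perp\|^2,\qquad |\langle v_\parallel,\tilde{\mathcal B}v_\perp\rangle|\le C|a|\,\|v_\perp\| . \tag{B.4}
$$

### B.3. The eigenvalues

Let $\tilde{\mathcal A}v=\lambda v$ with $v\ne0$. Take the inner product with $v_\parallel+Tv_\perp$, where $T\ge1$ is fixed. Estimates (B.1)–(B.4) give

$$
\mathrm{Re}\,\lambda\,\big(\|v_\parallel\|^2+T\|v_\perp\|^2\big)\le-c|a|^2-cT\|v_\perp\|^2+C|a|\,\|v_\perp\|+o(1)\big(|a|^2+\|v_\perp\|^2\big),
$$

with $c$ and $C$ independent of $T$.

Choose $T\ge C^2/c^2$. For small $\epsilon$, the right-hand side is then at most $-\frac c4(|a|^2+T\|v_\perp\|^2)$. Since $|a|^2\asymp\epsilon\|v_\parallel\|^2$, we obtain $\mathrm{Re}\,\lambda\le-c'\epsilon$ with $c'>0$. This completes the proof of parts (a) and (b) of Theorem 1.

For part (c), split a perturbation into its cross-sectional mean and a remainder. Both subspaces are invariant, and the mean has just been treated. On the remainder $\mathcal B=0$, and the linearization is the one-dimensional $\mathcal L$ plus $\epsilon^2$ times the transverse Laplacian.

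By (B.1) and (B.2), its spectrum is at most $Ce^{-c/\epsilon}-\epsilon^2\lambda_1(D')$, where $\lambda_1(D')>0$ is the first nonzero no-flux eigenvalue of $D'$. This is negative for small $\epsilon$. ∎

## Appendix C. Proof of Lemma 2

### C.1. The target measure

Approximate $\nu$ within $\eta/4$ by a continuous positive probability density $\varrho$ on an interval $[0,R]$ with $R<2\pi$. For large $n$, put $\ell=R/(n-1)$ and choose $0=\theta_1<\dots<\theta_n=R$. Take the spacings $\ell_i=\theta_{i+1}-\theta_i$ pairwise distinct, with $\ell_i/\ell\to1$ uniformly as $n\to\infty$. Set

$$
c_i=Ze^{2\delta\theta_i}\varrho(\theta_i)^2\quad(1\le i<n),\qquad c_0=c_n=0,
$$

$$
k_i=\sqrt{c_{i-1}+c_i},\qquad p_i=e^{-\delta\theta_i}k_i,
$$

where $Z$ is chosen so that $\sum p_i=1$.

Then $p_i=\ell\varrho(\theta_i)(1+o(1))$ uniformly for $1<i<n$, and $p_1,p_n=O(\ell)$. So the measure $\mu_*$ with weights $p_i$ at $\theta_i$ converges weakly to $\varrho$. Fix $n\ge3$ so large that property 1 holds, $0.9\ell<\ell_i<1.1\ell$, and $R+2\ell<2\pi$.

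### C.2. The coupling function

Choose $0<a\le\ell/20$ with $|\delta|a<1$, so small that the intervals $[\ell_i-2a,\ell_i+2a]$ are disjoint. Choose $\Lambda$ with $\Lambda a^2\min k_j>16\sum k_j$. Let $W\ge-1$ be smooth and even, with

$$
W(s)=\begin{cases}1+\Lambda s^2,&|s|\le0.7\ell,\\[2pt] -\dfrac{c_i}{k_ik_{i+1}}+(|s|-\ell_i)^2,&\big||s|-\ell_i\big|\le2a,\\[6pt] 0,&|s|\ge1.5\ell .\end{cases}
$$

Such a function exists because $c_i<k_ik_{i+1}$.

Let $P$ be the $2\pi$-periodization of $e^{-\delta s}W(s)$, and set $\Gamma=-(P'+2\delta P)$ and $J=[-a,R+a]$. Since $R+2a<2\pi-1.5\ell$, we have $P(s-t)=e^{-\delta(s-t)}W(s-t)$ for $s,t\in J$. This gives (6).

### C.3. The local minimum

For a probability measure $\mu$ on $J$, put $d\tilde\mu=e^{\delta s}d\mu$. Let $J_j$ and $J_j'$ be the intervals centred at $\theta_j$ with radii $a$ and $a/2$. Put $m_j=\tilde\mu(J_j)$ and $m_0=\tilde\mu(J\setminus\bigcup J_j)$.

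For $\mu$ near $\mu_*$ we have $\tilde\mu(J_j')\ge k_j/2$ and $\tilde\mu(J)\le2\sum k_j$. Only equal or adjacent intervals $J_j$ interact. Using $k_j^2=c_{j-1}+c_j$, we find

$$
\begin{aligned}
2\mathcal V(\mu)={}&\sum_{i=1}^{n-1}c_i\Big(\frac{m_i}{k_i}-\frac{m_{i+1}}{k_{i+1}}\Big)^2+\Lambda\sum_j\iint_{J_j\times J_j}(s-t)^2\,d\tilde\mu\,d\tilde\mu\\
&+2\sum_i\iint_{J_{i+1}\times J_i}(s-t-\ell_i)^2\,d\tilde\mu\,d\tilde\mu+\mathcal R .
\end{aligned}\tag{C.1}
$$

The remainder $\mathcal R$ comes from pairs with at least one point outside $\bigcup J_j$.

If $s$ is such a point and $\theta_j$ is the nearest phase, then $a/2<|s-t|<0.7\ell$ for $t\in J_j'$. For these pairs $W\ge\Lambda a^2/4$, while $W\ge-1$ for all pairs. Hence

$$
\mathcal R\ge m_0\Big(\tfrac14\Lambda a^2\min_jk_j-4\sum_jk_j\Big),
$$

and the bracket is positive.

Every term of (C.1) is thus nonnegative. All of them vanish exactly when $m_0=0$, each $J_j$ carries one atom, the atoms have spacings $\ell_i$, and $m_j\propto k_j$. This says that $\mu$ is a translate of $\mu_*$, which proves property 2.

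Finally, (6) gives

$$
e^{2\delta s}(\Gamma*\mu_*)(s)=-\partial_s\Big[e^{\delta s}\sum_jk_jW(s-\theta_j)\Big].
$$

The sum equals $(\Lambda k_1+k_2)s^2$ for $|s|\le a$, and $(\Lambda k_n+k_{n-1})(s-R)^2$ for $|s-R|\le a$. Since $|\delta|a<1$, property 3 follows. ∎
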